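\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NSP}{\mathsf{NSPACE}(n)}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kw}[1]{\mathsf{#1}}

\title{The Computational Power of Probabilistic Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what anonymous finite-state wireless protocols can compute with probability one. The model is the calculus of Cerone and Hennessy under random scheduling: nodes communicate by reliable local broadcast, and the topology is an unknown strongly connected digraph.

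Our main result is that on arbitrary topologies randomisation gains almost nothing. No protocol elects a leader, and a predicate on the input counts can be decided if and only if, with finitely many exceptions, it depends only on which inputs are present. In particular no protocol counts to two.

We then show that this collapse needs both one-way links and unbounded in-degree. If all links are two-way, a leader can be elected and the predicates that can be decided are exactly those in $\NL$. If the in-degree is bounded, with no bound on the out-degree, a leader can be elected and the graph properties that can be decided are exactly those in $\NSP$.
\end{abstract}

\section{Introduction}

A wireless protocol is usually written before the network on which it will run exists. The same code is loaded on many small devices, and the devices that each of them can hear are settled only at deployment. Transmission ranges differ, so a device may hear another without being heard by it. Designers rely on random choices to cope with the lack of names and of information about the topology.

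Cerone and Hennessy \cite{CH} give a calculus for such systems, in which probabilistic processes placed on a digraph communicate by local broadcast. They motivate probabilistic behaviour by the problems which it makes solvable in unbounded time. They regard a protocol as a family of networks ranging over many topologies, and they develop methods for proving that finitary networks meet a specification. Their routing protocol gives each node a private channel and tells it who its neighbours are.

In this paper we ask which problems have a correct protocol at all when the code cannot be tailored to the topology. Our assumptions are as follows.
\begin{enumerate}
\item The topology is a static, strongly connected digraph. A broadcast is received immediately by all the out-neighbours of the sender, and does not reveal who sent it.
\item All nodes run the same finite-state probabilistic code. They differ only in an input taken from a finite alphabet.
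\item Steps are scheduled at random. With probability one, the outputs of the nodes must eventually be constant and correct.
\end{enumerate}
The last item is the usual notion of correctness for population protocols \cite{AAER}. For global broadcast together with rendez-vous, Blondin, Esparza and Jaax \cite{BEJ} proved that exactly the predicates in $\NL$ can be decided. For local broadcast we obtain three exact characterisations. Here $n$ is the number of nodes, and a \emph{predicate} is a property which depends only on how many nodes hold each input.

\begin{center}
\begin{tabular}{llll}
\hline
Topologies & Leader election & What can be decided & Theorem\\
\hline
in-degree at most $d$ & possible & graph properties in $\NSP$ & \ref{thm:bounded}\\
all links two-way & possible & predicates in $\NL$ & \ref{thm:sym}\\
arbitrary & impossible & predicates of the set of inputs present, & \ref{thm:main}\\
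 & & up to finitely many exceptions & \\
\hline
\end{tabular}
\end{center}

The last line is our main result. It does not follow from the classical symmetry argument \cite{Ang,BV}. That argument shows that a network can reach a configuration with two leaders, but a probabilistic protocol may go on testing such a configuration until it finds the mistake. The protocols behind the first two lines do exactly this. We must therefore construct a wrong configuration which \emph{no} continuation can expose.

The construction is a replay argument. A node which cannot hear its listener may keep an old message for any length of time. If a node listens to many such nodes, the protocol has to tolerate arbitrary replays of certain messages. We show that the network can then be driven into a configuration in which many in-neighbours of that node will never again send anything else. The rest of the network can now be cloned, with these in-neighbours as the only connection between the clones, and each clone takes the traffic of the others for replays.

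The paper has the following structure. Section~\ref{sec:background} collects standard facts, and Section~\ref{sec:model} defines protocols and what it means for them to solve a task. Section~\ref{sec:negative} treats arbitrary topologies. There we also show that allowing one incoming one-way link per node already rules out majority and parity.

Section~\ref{sec:positive} contains the two positive results. The proofs in Sections~\ref{sec:negative} and~\ref{sec:positive} rest on a few technical statements, which are established in Section~\ref{sec:technical}. Section~\ref{sec:conclusions} discusses related work and the limits of our results.

\section{Background}
\label{sec:background}

A \emph{bottom component} of a finite transition system is a strongly connected component which no transition leaves. With probability one, a finite Markov chain enters a bottom component and then visits each of its states infinitely often. Each reachable bottom component is entered with positive probability.

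Every infinite sequence in $\Nat^r$ has a subsequence along which each coordinate is either constant or tends to infinity. We write $e_y$ for the unit vector in coordinate $y$. The \emph{support} of a vector is the set of its non-zero coordinates.

A predicate on $\Nat^r$ is in $\NL$ if it is accepted in nondeterministic logarithmic space when its arguments are written in unary. A set of labelled digraphs is in $\NSP$ if it is accepted by a nondeterministic Turing machine which has read-only access to the adjacency matrix and the labels, and whose work space is linear in the number of vertices.

\begin{thm}\label{thm:known}\
\begin{enumerate}
\item The classes $\NL$ and $\NSP$ are closed under complement \cite{Imm,Sze}.
\item Every predicate in $\NL$ is accepted by a nondeterministic counter machine with increments, decrements and zero tests, which receives its arguments in counters and whose counters never exceed the sum of the arguments \cite{FMR,BEJ}.
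\end{enumerate}
\end{thm}

\section{The Model}
\label{sec:model}

\subsection{Protocols}

A \emph{topology} is a strongly connected digraph $(V,E)$ without loops, with $n=|V|\ge2$. A link $u\to v$ means that $v$ hears $u$. It is \emph{one-way} if $v\to u$ is not a link. A topology with no one-way links is \emph{symmetric}. We write $\dist(u,v)$ for the length of a shortest directed path from $u$ to $v$.

Fix a finite input alphabet $\Sigma$. An \emph{instance} is a topology with an input from $\Sigma$ at each node. Its \emph{count} is the vector $c\in\Nat^\Sigma$ in which $c_x$ is the number of nodes with input $x$.

\begin{defi}[Protocols]
A \emph{protocol} consists of a finite set $Q$ of states, a finite set of messages, an initial state for each input, an output in $\{0,1\}$ for each state, and transitions of the forms
\[
q\xrightarrow{\ \tau\ }q',\qquad q\xrightarrow{\ !m\ }q',\qquad q\xrightarrow{\ ?m\ }q'.
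\]
A \emph{configuration} assigns a state to each node. In a \emph{step}, one node takes a $\tau$-transition or a $!m$-transition. In the second case each of its out-neighbours simultaneously takes a $?m$-transition, or keeps its state if it has none. A \emph{run} is a finite sequence of steps. A configuration of an instance is \emph{reachable} if some run leads to it from the initial configuration.
\end{defi}

In the calculus of \cite{CH}, a message is a channel together with a value, and each action leads to a probability distribution over states. Our transitions list the outcomes of positive probability, and our steps are the outcomes of the reductions of a network without external nodes. Conversely, every protocol can be written in that calculus, with one process definition for each state and one channel for each message.

We assume that in each configuration every enabled step is taken with some fixed positive probability. A configuration with no enabled step stays as it is. Each instance thus gives a finite Markov chain. The values of the probabilities will not matter.

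\subsection{Tasks}

A \emph{task} specifies which assignments of outputs to nodes are correct for each instance. In \emph{leader election}, exactly one node must output $1$. A \emph{property} $\varphi$ maps instances to $\{0,1\}$ and is invariant under isomorphism; to \emph{decide} it, every node must output its value. A property which depends only on the count $c$ is a \emph{predicate}, and we then write $\varphi(c)$. A \emph{presence predicate} depends only on the support of $c$.

\begin{defi}[Solving a task]
A protocol \emph{solves} a task on a class of instances if on each of them, with probability one, the outputs are eventually constant and correct. A configuration is \emph{stable} if no node changes its output in any run from it.
\end{defi}

By the facts about Markov chains, a protocol solves a task on an instance exactly when every configuration in a reachable bottom component is stable and has correct outputs. In that case some stable configuration is reachable, and \emph{every reachable stable configuration has correct outputs}.

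\subsection{Properties of the Model}

A node is \emph{silent} in a run if it initiates no step, although it may receive messages. Broadcast is non-blocking. Hence a run on an induced subgraph extends to a run on the whole graph in which the other nodes are silent. This gives our first lemma.

\begin{lem}[Restriction]\label{lem:restrict}
The restriction of a stable configuration to an induced subgraph is stable.\qed
\end{lem}

A \emph{fibration} \cite{BV} from an instance $H$ to an instance $G$ is an input-preserving map $\pi$ on nodes which sends the in-neighbours of each node $v$ bijectively to the in-neighbours of $\pi(v)$.

\begin{lem}[Lifting]\label{lem:lift}
If $\pi:H\to G$ is a fibration and $C$ is reachable in $G$, then $C\circ\pi$ is reachable in $H$.
\end{lem}
\begin{proof}
To imitate a step of a node $v$, let the nodes of $\pi^{-1}(v)$ take the same transition one after another. They do not hear each other, as $G$ has no loops. A node $w$ hears exactly one of them if $v\to\pi(w)$, and none otherwise. So $w$ can react as $\pi(w)$ does.
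\end{proof}

Lifting preserves reachability but need not preserve stability. For example, a directed ring fibres over the ring of half its length, and yet one protocol elects a leader on all directed rings, by Theorem~\ref{thm:bounded}.

\section{Failure of Counting on Arbitrary Topologies}
\label{sec:negative}

The goal of this section is the following result.

\begin{thm}[Arbitrary topologies]\label{thm:main}
On the class of all instances,
\begin{enumerate}
\item no protocol solves leader election;
\item a predicate is decided by some protocol if and only if it differs from a presence predicate on only finitely many counts.
\end{enumerate}
The negative statements already hold for the topologies of diameter at most $7$ in which every link is one-way.
\end{thm}

In proving negative statements we assume that each state records the input of its node. We also treat a $\tau$-transition as the broadcast of a message which every state ignores. Neither convention loses generality.

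\subsection{Flowers}

\begin{defi}[Flowers]
A \emph{flower} is an instance made of a \emph{hub} $h$ and disjoint \emph{petals}. A petal has an \emph{entry} $u$ and either one or two \emph{exits}. Its links are $h\to u$, together with $u\to w$ and $w\to h$ for each exit $w$. In a configuration, the \emph{type} of a petal is the tuple of the states of its nodes.
\end{defi}

For every $n\ge3$ there is a flower on $n$ nodes in which at most two petals have a single exit. Up to isomorphism, a configuration of a flower is given by the state of the hub and the number of petals of each type.

Let $\mathcal F$ be a set of flowers of unbounded size, each of which has a reachable stable configuration. A \emph{series} is a sequence $C_1,C_2,\dots$ of reachable stable configurations of flowers in $\mathcal F$ of strictly increasing size. It is \emph{convergent} if the state of the hub is constant and, for each type, the number of petals of that type is constant or tends to infinity. In the second case the type is \emph{abundant}. Every series has a convergent subsequence, and every convergent series has an abundant type.

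Given a convergent series, call a configuration \emph{admissible} if it is obtained from $C_1$ by adding and deleting petals of abundant types. An admissible configuration is a restriction of $C_k$ for all large $k$. By Lemma~\ref{lem:restrict} it is stable.

\begin{prop}[Cutoff]\label{prop:cutoff}
If a protocol decides a predicate $\varphi$ on all flowers, then there is $N\ge2$ such that $\varphi(c+e_y)=\varphi(c)$ whenever $c_y\ge N$.
\end{prop}
\begin{proof}
Otherwise there are an input $y$ and counts $c^k$ such that $c^k_y\to\infty$ and $\varphi(c^k+e_y)\ne\varphi(c^k)$. Choose flowers with these counts in which the number of two-exit petals whose entry has input $y$ tends to infinity. Take a convergent series on these flowers. It has an abundant type $t$ with two exits and with input $y$ at the entry.

Let $C$ be a member of the series which contains a petal of type $t$. Let $F$ be its flower and $c$ its count. Split the entry of this petal into two nodes, both of which hear the hub, and link each of them to one of the two exits. The result is a flower $F'$ with count $c+e_y$. Merging the two nodes is a fibration $\pi:F'\to F$, so $C\circ\pi$ is reachable.

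The same configuration can be obtained in another way: add a second petal of type $t$ to $C$, then delete the first exit of one of the two petals and the second exit of the other. Thus $C\circ\pi$ is a restriction of an admissible configuration, and is stable. Its outputs are those of $C$. Hence $\varphi(c+e_y)=\varphi(c)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:oneway}
No protocol decides majority ($c_x>c_y$) or parity ($c_y$ is even) on the instances in which each node has at most one incoming one-way link. This remains true if exactly one node is promised to hold a further input which marks it as leader.
\end{cor}
\begin{proof}
Add to each flower a link from the hub to every exit. Each node now has at most one incoming one-way link, and the proof of Proposition~\ref{prop:cutoff} applies unchanged. It duplicates only a node with input $y$, so it respects the promise. Neither predicate satisfies its conclusion.
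\end{proof}

\subsection{Replay and Cloning}

Proposition~\ref{prop:cutoff} says nothing about an input which occurs once, or about a unique leader. To duplicate such nodes we use the fact that exits do not hear the hub.

\begin{exa}
Suppose that a thousand petals each have an exit which is able to broadcast $m$. While these petals are silent their exits hear nothing, whatever the hub says. So the hub can be made to receive $m$ at any thousand later moments, with no other effect on the rest of the flower.
\end{exa}

For a set $R$ of messages, an \emph{$R$-noisy run} of a flower is a run which may also contain \emph{noise steps}. In a noise step the hub receives a message of $R$ which no node has sent, and nothing else changes.

\begin{thm}[Replay]\label{thm:replay}
Let $\mathcal F$ be a set of flowers of unbounded size, each with a reachable stable configuration, and let $j\ge1$. There are a flower $F\in\mathcal F$, a reachable configuration $D$ of $F$, a set $R$ of messages and a set $J$ of $j$ petals such that, in every $R$-noisy run from $D$,
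\begin{enumerate}
\item no node changes its output, and
\item the exits of the petals in $J$ broadcast only messages of $R$.
\end{enumerate}
\end{thm}
\begin{proof}
This is proved in Section~\ref{sec:replay}.
\end{proof}

The conclusion remains true if $J$ is replaced by a subset.

\begin{prop}[Cloning]\label{prop:clone}
Let $F,D,R$ and $J=\{p_1,\dots,p_j\}$ satisfy the conclusion of Theorem~\ref{thm:replay}. There are an instance $H$ and a surjective fibration $\pi:H\to F$ such that every node outside the petals of $J$ has $j$ preimages, and $D\circ\pi$ is reachable and stable. All links of $H$ are one-way, and its diameter is at most $7$.
\end{prop}
\begin{proof}
Let $K$ be $F$ without the petals of $J$. Take $j$ disjoint copies $K_1,\dots,K_j$ of $K$, with hubs $h_1,\dots,h_j$, and one copy of each $p_i$. Link $h_i$ to the entry of $p_i$, and link each exit of $p_i$ to \emph{every} hub.

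Every node reaches some hub within two links and is reached from some hub within two links. Any hub reaches any other in three links. So $H$ is strongly connected, with diameter at most $7$. Each hub hears exactly one copy of each exit of $F$, and hence the natural map $\pi$ is a fibration. By Lemma~\ref{lem:lift}, $D\circ\pi$ is reachable.

Consider a run of $H$ from $D\circ\pi$. Its \emph{$i$-th view} is what happens on $K_i$ and $p_i$, regarded as taking place in $F$ with the other petals of $J$ silent. We show by induction on the run that every view is an $R$-noisy run from $D$.

A step initiated in $K_i$ or $p_i$ is an ordinary step of the $i$-th view. It affects the other views only if it is a broadcast by an exit of $p_i$. In that case its message lies in $R$, by Theorem~\ref{thm:replay}(ii) applied to the $i$-th view. It is therefore a noise step of each other view. This completes the induction. Every node belongs to some view, so by Theorem~\ref{thm:replay}(i) no output changes.
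\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose that a protocol elects a leader. Apply Theorem~\ref{thm:replay} to the set of all flowers, with $j=3$. The configuration $D$ is reachable and stable, so it has exactly one leader. Keep two petals of $J$ which do not contain the leader. Proposition~\ref{prop:clone} gives a reachable stable configuration with two leaders, a contradiction.

(ii) Suppose that a protocol decides $\varphi$, and take $N$ from Proposition~\ref{prop:cutoff}. Let $\psi(c)$ be the value of $\varphi$ at the vector which equals $N$ on the support of $c$ and $0$ elsewhere. Then $\psi$ is a presence predicate, and $\varphi(c)=\psi(c)$ whenever all non-zero coordinates of $c$ are at least $N$.

Assume that $\varphi$ and $\psi$ differ on infinitely many counts. Apply Theorem~\ref{thm:replay}, with $j=N+|\Sigma|$, to the set of flowers with these counts. Let $c$ be the count of the resulting flower $F$. Shrink $J$ to $N$ petals in such a way that every input of $F$ occurs outside $J$.

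The instance $H$ of Proposition~\ref{prop:clone} has a count $c'$ with the same support as $c$, and all its non-zero coordinates are at least $N$. It also has a reachable stable configuration with output $\varphi(c)$. Hence
\[
\varphi(c)=\varphi(c')=\psi(c')=\psi(c),
\]
a contradiction. We have used only flowers and the instances of Proposition~\ref{prop:clone}, which gives the last sentence of the theorem.

Conversely, suppose that $\varphi$ agrees with a presence predicate $\psi$ on all instances with more than $d$ nodes. By Theorem~\ref{thm:bounded}, whose proof does not use the present section, some protocol decides $\varphi$ on instances of in-degree at most $d$. Interleave it with the following protocol, which uses separate messages. Each node announces itself exactly once, and raises a flag if it hears more than $d$ announcements. Nodes also repeatedly broadcast, and accumulate, the flag and the set of inputs known to them.

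A node with the flag outputs $\psi$ of the set which it knows. Any other node gives the output of the first protocol. If some in-degree exceeds $d$, then $n>d$ and all outputs converge to $\psi(c)=\varphi(c)$. Otherwise no flag is ever raised and the first protocol is correct.
\end{proof}

\begin{rem}
Finite memory is essential here. With unbounded states and messages, let each node keep extending a random bit string of its own, and let it flood all the pairs of an input and a string which it knows. At any node, the number of prefix-maximal strings known with input $x$ never decreases, never exceeds $c_x$, and reaches $c_x$ with probability one.
\end{rem}

\section{Protocols for Restricted Topologies}
\label{sec:positive}

Both positive results follow one plan. The nodes guess a computation, keep checking it for ever, and start again if they find a fault. Section~\ref{sec:checkers} sets up the tools, and the two following subsections apply them.

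\subsection{Checkers and Set Programs}
\label{sec:checkers}

\begin{defi}[Checkers]
A \emph{checker} is a protocol with a set of \emph{suspect} states. These include the initial states and a state $\kw{fail}$ which has no transitions. A configuration is \emph{safe} if neither it nor any configuration reachable from it contains a suspect state. A checker \emph{certifies} a task on an instance if some safe configuration is reachable, and every reachable safe configuration is stable and has correct outputs.
\end{defi}

On instances of in-degree at most $d$, we allow the initial state of a node in a checker to depend on its in-degree. Protocols are not given this information.

\begin{thm}[Restarting]\label{thm:restart}
Consider either the class of symmetric instances or the class of instances of in-degree at most $d$. If a checker certifies a task on every instance of the class, then some protocol solves the task on the class.
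\end{thm}
\begin{proof}
This is proved in Section~\ref{sec:restart}.
\end{proof}

We obtain checkers by compiling sequential programs which operate on sets of nodes. Let $\post(Y)$ be the set of nodes with an in-neighbour in $Y$, and let $\post_2(Y)$ be the set of nodes with at least two.

\begin{defi}[Set programs]
A \emph{set program} has finitely many registers, each holding a subset of $V$, and a finite graph of control points with an initial point. Each edge carries one of the following instructions:
\begin{enumerate}
\item $\kw{skip}$, or $X:={?}$, which assigns an arbitrary set to $X$;
\item $X:=B$, where $B$ is a Boolean combination of registers;
\item $X:=\post(Y)$ or $X:=\post_2(Y)$;
\item a \emph{guard} $[X=\emptyset]$ or $[X\ne\emptyset]$, which can be passed only if it is true.
\end{enumerate}
For each $x\in\Sigma$ one register initially holds the nodes with input $x$. The others are initially empty. There are two distinguished registers, $L$ for leaders and $O$ for the output. An execution is \emph{terminating} if it ends at a designated final point.
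\end{defi}

Programs may be nondeterministic and may block. We freely use conditionals, loops and inclusion tests, all of which can be expressed by these instructions.

\subsection{The Symmetric Case}

\begin{thm}[Symmetric topologies]\label{thm:sym}
On the class of symmetric instances, some protocol solves leader election, and a predicate is decided by some protocol if and only if it is in $\NL$.
\end{thm}

The proof uses the following result, established in Section~\ref{sec:symcomp}.

\begin{prop}\label{prop:symcomp}
For every set program there is a checker with the following properties on every symmetric instance. Every reachable safe configuration is stable. The sets of nodes which output $1$ in these configurations are exactly the final values of $O$ in the terminating executions which end with $|L|\le1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Our programs begin with $L:={?};\ [L\neq\emptyset]$ and never change $L$ afterwards. By Proposition~\ref{prop:symcomp} and Theorem~\ref{thm:restart}, it suffices that there is a terminating execution with $|L|=1$, and that all such executions give correct outputs. For leader election we continue with $O:=L$.

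When $|L|=1$, a program can pick an arbitrary single node. It sets $Y:=L$ and repeats the following any number of times:
\[
Y':={?};\quad [Y'\subseteq\post(Y)];\quad [Y\subseteq\post(Y')\setminus\post_2(Y')];\quad Y:=Y'.
\]
If $Y=\{v\}$ then, by symmetry, the guards say precisely that $Y'$ consists of one neighbour of $v$.

A program can therefore simulate a counter machine whose counters are bounded by $n$. Each counter is the size of a register, and is changed by adding or removing one node. If $\varphi\in\NL$, Theorem~\ref{thm:known} gives such machines for $\varphi$ and for its complement. The program chooses one of them and simulates it. On acceptance it terminates with $O=V$ or $O=\emptyset$ respectively.

For the converse we argue as in \cite{BEJ}. On a complete digraph, a configuration is described by the number of nodes in each state, which takes $O(\log n)$ bits. If a protocol decides $\varphi$, then $\varphi(c)=1$ exactly when some reachable configuration cannot reach one containing the output $0$. This condition is in $\NL$ by Theorem~\ref{thm:known}(i).
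\end{proof}

\subsection{The Bounded In-degree Case}

\begin{thm}[Bounded in-degree]\label{thm:bounded}
Let $d\ge1$. On the class of instances of in-degree at most $d$, some protocol solves leader election. A property is decided by some protocol on this class if and only if the set of instances in the class which satisfy it is in $\NSP$.
\end{thm}

A node can no longer count its out-neighbours, so the method used above for picking a node is not available. In return we can run a program for ever without false alarms.

A \emph{rooted program} is a set program in which $L$ permanently holds a single node $\ell$, the \emph{root}. It is \emph{local} if its guards, in place of emptiness tests, have the forms $[\ell\in X]$ and $[\ell\notin X]$. A local program comes with a set of \emph{audit points}. The initial point is not one of them, and no edge leaving an audit point assigns to $O$. A state of the program is \emph{secure} if it is at an audit point and every execution from it stays among audit points.

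\begin{prop}\label{prop:bdcomp}
For every $d$ and every local program there is a checker with the following properties on every instance of in-degree at most $d$. Every reachable safe configuration is stable. The sets of nodes which output $1$ in these configurations are exactly the values of $O$ in the reachable secure states of the program, taken over all choices of root.
\end{prop}
\begin{proof}
This is proved in Section~\ref{sec:bdcomp}.
\end{proof}

Audits allow us to recover emptiness tests, and also an instruction $Y:=\kw{pick}$ which assigns an arbitrary singleton to $Y$.

\begin{lem}\label{lem:audit}
Let $\Pi_0$ be a rooted program which may use emptiness tests and $\kw{pick}$. For every $d$ there is a local program $\Pi$ such that, for every instance of in-degree at most $d$ and every root, the values of $O$ in the reachable secure states of $\Pi$ are exactly its final values in the terminating executions of $\Pi_0$.
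\end{lem}
\begin{proof}
The program $\Pi$ starts by guessing two sets $Z$ and $U$, which it never changes.

\emph{Emptiness tests.} To test $X$, set $A:=X$ and $B:=Z$. While $\ell\notin B$, perform
\[
A:=A\cup\post(A);\qquad B:=B\cup\post(B).
\]
Then answer ``non-empty'' if $\ell\in A$, and ``empty'' otherwise. The program runs one such test at the start, so it proceeds only if $Z\ne\emptyset$. Call a non-empty $Z$ \emph{good} if $\dist(v,\ell)\le\min_{z\in Z}\dist(z,\ell)$ for all $v$. If $Z$ is good, then every test answers correctly. The next two paragraphs describe the behaviour of $\Pi$ in that case.

\emph{A number.} The non-empty breadth-first layers $U,\ \post(U)\setminus U,\ \dots$ can be visited in order, by keeping the current layer and the union of the earlier ones in two registers. Each layer stores one digit in base $d+1$, the same at all its nodes. A number stored in this way can be guessed, copied, decremented or compared with zero in one sweep. The program guesses a number $\nu$, which it never changes. It can now implement a guard $[\,|Y|\ge\nu\,]$: it makes copies of $Y$ and $\nu$, and removes a guessed non-empty subset from the first for each decrement of the second, until the second is zero.

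\emph{Picking a node.} We implement $Y:=\kw{pick}$ by
\[
Y:={?};\quad[Y\ne\emptyset];\quad[\,|V\setminus Y|\ge\nu\,].
\]
If $\nu\ge n-1$ this yields only singletons. If $\nu=n-1$ it can yield every singleton.

\emph{The audit.} After running $\Pi_0$ to termination, $\Pi$ repeatedly chooses one of two checks, which write only to scratch registers.
\begin{enumerate}[label=(\alph*)]
\item Guess $X$ and test it. If the answer is ``empty'', perform $A:=A\cup\post(A)$ any number of further times, and go to an alarm point if $\ell\in A$.
\item Remove two disjoint non-empty sets from $V$, and go to the alarm point if the remainder $Y$ passes the guard $[\,|Y|\ge\nu\,]$.
\end{enumerate}
The audit points are the points of this loop other than the alarm point. Each of them has a $\kw{skip}$ edge back to the start of the loop, so both checks always remain available.

Check (a) can reach the alarm exactly when $Z$ is not good. When $Z$ is good, check (b) can reach it exactly when $n\ge\nu+2$. Hence a reachable state at an audit point is secure exactly when $Z$ is good and $\nu\ge n-1$. In that case the preceding execution of $\Pi_0$ was a genuine one.

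Conversely, let $u$ maximise $\dist(u,\ell)$, and let $\Delta$ be this maximum. The bound on in-degrees gives
\[
n\le1+d+\dots+d^{\Delta}\le(d+1)^{\Delta}.
\]
Take $Z=U=\{u\}$. Then $Z$ is good and there are more than $\Delta$ layers, so $\nu=n-1$ can be guessed. With these choices every terminating execution of $\Pi_0$ can be reproduced, and it leads to a secure state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:audit}, Proposition~\ref{prop:bdcomp} and Theorem~\ref{thm:restart}, it suffices to give a rooted program with $\kw{pick}$ which can terminate, and whose terminating executions all give correct outputs. For leader election take $O:=L$.

With $\kw{pick}$, a program can loop through all the nodes. In particular it can compute the set $\pre(Y)$ of nodes with an out-neighbour in $Y$. We show that it can also order the nodes.

The program guesses a labelling $\lambda:V\to\{1,\dots,d\}$. Define the \emph{address} of $v$ to be the lexicographically least word $\lambda(v_1)\cdots\lambda(v_k)$ over all shortest paths $v=v_k\to\dots\to v_1\to v_0=\ell$.

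Some labelling makes all addresses distinct. Suppose that this has been arranged for the nodes at distance $k$ to $\ell$. For a node $v$ at distance $k+1$, let its parent be its out-neighbour at distance $k$ with the least address. The address of $v$ is that of its parent followed by $\lambda(v)$. A parent has at most $d$ children, and we give them distinct labels.

The address of $v$ can be generated letter by letter with a fixed number of registers. Start with $W=\{\ell\}$. While $v\notin W$, do the following. Grow a set $B$ from $\{v\}$ by $B:=B\cup\post(B)$ until it meets $\pre(W)$. Emit the least label which occurs in $B\cap\pre(W)$, and replace $W$ by the nodes of this intersection which carry that label. By induction, after $i$ letters $W$ is the set of nodes $v_i$ on those shortest paths whose first $i$ letters are least.

Running two such generators side by side compares two addresses. The program checks that all addresses are distinct, and blocks otherwise. It then has a fixed linear order on $V$, and can find successors and predecessors by looping through the nodes.

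It can now simulate a nondeterministic Turing machine with linear work space, whose input is the instance listed in this order. Each node stores a constant number of tape cells. The work head is given by a node and the input head by a pair of nodes, together with finite control, and the adjacency matrix is read using $\post$. By Theorem~\ref{thm:known}(i) there are machines for the property and for its complement. We finish as in the proof of Theorem~\ref{thm:sym}.

Conversely, a configuration takes $O(n)$ bits, and membership of an instance in the class can be checked in linear space. So the reachability condition used for Theorem~\ref{thm:sym} can be evaluated in $\NSP$.
\end{proof}

\section{Technical Development}
\label{sec:technical}

We now prove the four statements which were postponed: Theorems~\ref{thm:replay} and~\ref{thm:restart}, and Propositions~\ref{prop:symcomp} and~\ref{prop:bdcomp}.

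\subsection{Replay}
\label{sec:replay}

Fix $\mathcal F$ as in Theorem~\ref{thm:replay}. A petal \emph{holds} a message if one of its exits is in a state from which it can broadcast that message. A series \emph{stocks} a message if the number of petals which hold it tends to infinity.

Choose a series whose set $R$ of stocked messages is maximal under inclusion. A subsequence stocks at least the same messages, and hence exactly the same ones. We may therefore take the series to be convergent. Then $R$ is the set of messages held by abundant types. From now on ``noisy'' means $R$-noisy.

We will often add silent petals to a run. Their exits keep their states. For their entries we fix, once and for all, one reaction for each state and message. The final type of such a petal is then determined by its initial type and by the broadcasts of the hub.

Write $t\leadsto t'$ if a broadcast by one exit turns a petal of type $t$ into one of type $t'$.

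\begin{lem}\label{lem:closed}
The series can be chosen so that its abundant types are closed under $\leadsto$.
\end{lem}
\begin{proof}
In each $C_k$, divide the petals of each abundant type $t$ as evenly as possible into groups, one for each $t'$ with $t\leadsto^*t'$, including $t$ itself. Let the exits in each group broadcast until their petals have the corresponding type $t'$. Only the hub hears these broadcasts, and we keep it silent.

The resulting configurations are reachable and stable. Pass to a subsequence on which the state of the hub is constant. This is a convergent series, and its abundant types form the closure of the old ones. It stocks every message of $R$, so by maximality it stocks exactly $R$.
\end{proof}

Fix such a series $(C_k)$. Let $\rho$ be a noisy run from an admissible configuration $C$. For all large $k$, the configuration $C_k$ contains $C$ and, for each noise step of $\rho$, a separate petal of abundant type which holds the message of that step. Call these petals \emph{spares}. Replace each noise step by the broadcast of its spare, and keep everything else outside $C$ silent. This gives an ordinary run from $C_k$, which we call a \emph{realisation} of $\rho$. By increasing $k$ we can leave as many petals of each abundant type silent as we wish.

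A petal is \emph{loud} if it holds a message outside $R$.

\begin{lem}\label{lem:noise}\
\begin{enumerate}
\item No node changes its output in a noisy run from an admissible configuration.
\item The number of loud petals at the end of such a run has a bound which is independent of the run and of the admissible configuration.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), realise the run in some $C_k$, which is stable.

If (ii) fails, then for each $i$ some such run ends with at least $i$ loud petals. Realise it in $C_{k_i}$, where $k_1<k_2<\cdots$ and at least $i$ petals of every abundant type stay silent. The final configurations form a series, which stocks $R$ because of the silent petals. There are finitely many messages, so some subsequence also stocks a message outside $R$. This contradicts the maximality of $R$.
\end{proof}

The remaining idea is to make as many petals loud as possible, and then to repeat that run with those petals absent and their messages replayed. The rest of the flower cannot tell the difference, so it can never make a further petal loud.

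\begin{proof}[Proof of Theorem~\ref{thm:replay}]
At the end of a noisy run from an admissible configuration, call a petal \emph{primed} if it started with an abundant type, its exits have broadcast only messages of $R$, and it is now loud. By Lemma~\ref{lem:noise}(ii), we can choose an admissible $C$ and a noisy run $\rho$ from $C$ with the largest possible number of primed petals. Let $A$ be the set of these petals.

Delete the petals of $A$ from $C$. The result $C^-$ is admissible. In $\rho$, erase the steps initiated by their entries, and turn the broadcasts of their exits into noise steps. This gives a noisy run $\rho^-$ from $C^-$.

Realise $\rho^-$ in some $C_k$, with $k$ so large that there is a set $J$ of $j$ petals of abundant type which are neither in $C^-$ nor spares. Let $F$ be the flower of $C_k$, and let $D$ be the final configuration of the realisation. Then $D$ is reachable.

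We describe $D$ in a second way. Let $C'$ be $C_k$ with the broadcasting exit of each spare already placed in the state which it has after its broadcast. By Lemma~\ref{lem:closed}, $C'$ is admissible. Run $\rho^-$ from $C'$ as a noisy run, with every petal outside $C^-$ silent. This run also ends in $D$. Claim (i) therefore follows from Lemma~\ref{lem:noise}(i).

Now add the petals of $A$, with their initial types, to $C'$. The result $C''$ is admissible and contains $C$. Run $\rho$ from $C''$, with every petal outside $C$ silent. The run ends in $D$ together with the $|A|$ primed petals of $A$, and the petals of $J$ are silent in it.

Suppose that (ii) fails. Take a noisy run from $D$ in which an exit in $J$ broadcasts a message outside $R$, and let $\sigma$ be the part before the first such broadcast. Append $\sigma$ to the run from $C''$, keeping the petals of $A$ silent. They remain primed, and at the end of $\sigma$ a petal of $J$ is primed as well. This contradicts the choice of $\rho$.
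\end{proof}

\subsection{Restarting}
\label{sec:restart}

\begin{proof}[Proof of Theorem~\ref{thm:restart}]
We treat the symmetric case first. A node of the protocol remembers its input, and is \emph{fresh}, \emph{active} or \emph{dirty}. It starts fresh. A fresh node holds its initial checker state, and an active node holds some checker state; both give the output of that state. The rules are as follows.
\begin{itemize}
\item Fresh and active nodes run the checker. A fresh node becomes active as soon as it initiates a checker step or hears a checker message.
\item A node in a suspect state may become dirty by a $\tau$-step. This applies in particular to every fresh node.
\item A dirty node ignores all messages. It may broadcast $\kw{reset}$ and become fresh.
\item On hearing $\kw{reset}$, an active node becomes dirty and a fresh node stays fresh.
\end{itemize}
Let $\mathcal B$ be a reachable bottom component.

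\emph{No configuration of $\mathcal B$ has a dirty node.} Suppose that one does. List the nodes in breadth-first order from a dirty node, and let them broadcast $\kw{reset}$ in this order. This is possible: when the turn of a later node comes it has heard $\kw{reset}$, so it is dirty or fresh, and if it is fresh it can become dirty. At the end all nodes are fresh. From there the checker can reach a safe configuration, after which no node can ever become dirty. This contradicts the strong connectivity of $\mathcal B$.

It follows that no configuration of $\mathcal B$ contains a suspect state. So every $C\in\mathcal B$ is a safe configuration of the checker, and the steps available in $\mathcal B$ are exactly those of the checker. It remains to show that the checker alone can reach $C$.

\emph{Extracting a run of the checker.} Take a run of the protocol which leads to $C$. Let $t_v$ be the time of the last $\kw{reset}$ broadcast by $v$, or $0$ if there is none. Then $v$ is fresh at time $t_v$ and is never dirty afterwards. Let $s_v>t_v$ be the time at which it next becomes active. For every link $u\to v$ we have
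\begin{equation}\label{eq:times}
t_u<s_v,
\end{equation}
since otherwise the last $\kw{reset}$ of $u$ would make $v$ dirty.

We claim that, for every link $u\to v$ and every checker broadcast by $u$ at a time $t$,
\begin{equation}\label{eq:same}
t>t_u\iff t>t_v .
\end{equation}
If $t>t_v$, then $t\ge s_v>t_u$ by \eqref{eq:times}. If $t>t_u$, then $t\ge s_u>t_v$ by \eqref{eq:times} for the reverse link. By \eqref{eq:same}, the checker steps which each node $u$ initiates after $t_u$, taken in their original order, form a run of the checker from its initial configuration to $C$. Hence $C$ is stable and has correct outputs.

\emph{Bounded in-degree.} Here we make two additions. First, each node broadcasts $\kw{register}$ exactly once, at any time and in any mode. It also counts, up to $d$, the registrations which it hears in any mode. This information survives resets. Whenever its count increases, the node becomes dirty, and it uses the count as its in-degree whenever it becomes fresh. In $\mathcal B$ all nodes have registered. Since $v$ is never dirty after $t_v$, its count equals its in-degree $\delta_v$ from time $t_v$ onwards.

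Second, we put a phase of suspect states in front of the checker. A node must broadcast $\kw{hello}$ once, and hear $\delta_v$ such messages, before it starts the original checker. It fails if it hears a message of the original checker earlier. The new checker certifies the same task. Indeed, its runs without failure project to runs of the original checker, and every run of the original checker can be preceded by a complete exchange of $\kw{hello}$ messages.

Symmetry was used above only for the implication from left to right in \eqref{eq:same}. As $C$ has no suspect state, $v$ has heard $\delta_v$ messages $\kw{hello}$ after $t_v$. By the other implication, each of them was sent by an in-neighbour $u$ after $t_u$. Each $u$ sends only one $\kw{hello}$ after $t_u$, and it is its first checker broadcast after that time. So for every in-neighbour $u$ this first broadcast comes after $t_v$, which is the missing implication.
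\end{proof}

\subsection{Executing Programs in Rounds}

Both compilations use the same mechanism. A node stores a control point, and one bit for each register, which says whether the node belongs to it. Let $r_v$ be the number of \emph{round messages} which $v$ has broadcast; the node stores it modulo $3$. Its $k$-th round message consists of the tag $k\bmod3$, its current bits, and an edge of the program which leaves its current control point. There are three rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $v$ hears the tag $(r_v+2)\bmod3$, it fails.
\item It records the messages which it hears for rounds $r_v$ and $r_v+1$, as identified by their tags. Multiplicities are kept up to $2$ in the symmetric case, and up to $d$ in the bounded case. It fails if two messages of the same round, its own included, name different edges.
\item In the step in which it makes broadcast $k+1$, where $k\ge1$, it first executes the edge which it named in round $k$. That is, it updates its control point and its bits, and then discards the record of round $k$. It evaluates $\post$ and $\post_2$ from that record, and chooses its own bit for $X:={?}$.
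\end{enumerate}

In both compilations, runs without failure will satisfy the following invariant.
\begin{quote}
$(\ast)$ For every link $u\to v$ we have $|r_u-r_v|\le1$.
\end{quote}
Given $(\ast)$ before a step, a message arriving at $v$ belongs to round $r_v$, $r_v+1$ or $r_v+2$, so its tag identifies its round. Moreover $(\ast)$ implies that $v$ has heard all round-$k$ messages of its in-neighbours when it makes broadcast $k+1$. Finally, if both ends of a link have made broadcast $k$, then by (R2) they have named the same edge.

Call a configuration \emph{level} if all $r_v$ have the same value $k$. If a run without failure ends in a level configuration, then by connectivity all nodes have named the same $k$ edges. Their bits describe register values obtained by executing the first $k-1$ of these edges. The treatment of guards is described separately in each case.

\subsection{Compilation for Symmetric Topologies}
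\label{sec:symcomp}

\begin{proof}[Proof of Proposition~\ref{prop:symcomp}]
First remove the guards $[X\ne\emptyset]$. Each is replaced by $Y:=X$, any number of repetitions of $Y:=Y\cup\post(Y)$, and the guard $[V\setminus Y=\emptyset]$, where $Y$ is a new register.

Nodes follow (R1)--(R3), choosing edges freely and broadcasting at any time. A node in $X$ cannot execute the guard $[X=\emptyset]$. At the final point a node may name a special edge $\kw{halt}$. It has then \emph{halted}: it sends no more round messages, but still applies (R1) and (R2). The suspect states are $\kw{fail}$ and those of nodes which have not halted. The output of a node is its bit for $O$.

Invariant $(\ast)$ holds because a node which moves two rounds ahead of a neighbour makes that neighbour fail. If all nodes have halted without failure, then by (R2) they halted in the same round, and so they have performed a terminating execution. Conversely, every terminating execution can be performed round by round. Outputs do not change after halting unless a node fails, so safe configurations are stable.

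It remains to add a test which can cause a failure exactly when $|L|\ge2$. Call the halted nodes in $L$ leaders. Each halted node has a mode $\kw{idle}$, $\kw{ask}_i$ or $\kw{got}_i$, where $i\in\mathbb Z_3$, and starts idle. Nodes which have not halted ignore the test.
\begin{itemize}
\item Any halted node may broadcast the question $\kw q_i$, for any $i$, and enter $\kw{ask}_i$.
\item A node in $\kw{ask}_{i+1}$ or $\kw{got}_{i+1}$ which hears $\kw q_i$ becomes idle.
\item A leader may broadcast the answer $\kw a_i$, for any $i$, and in doing so becomes idle. A non-leader may broadcast $\kw a_i$ when it is in $\kw{got}_i$.
\item A node in $\kw{ask}_i$ which hears $\kw a_{i+1}$ fails if it is a leader, and enters $\kw{got}_i$ otherwise.
\end{itemize}

We claim that whenever a node $v$ in $\kw{ask}_i$ hears $\kw a_{i+1}$, some leader has answered since the last question of $v$, possibly in this very step. We use induction on time. The claim is clear if the sender $u$ is a leader. Otherwise $u$ is in $\kw{got}_{i+1}$, and by induction a leader has answered since the last question of $u$. That question came after the last question of $v$. For if not, $u$ would have heard $\kw q_i$ over the reverse link and become idle. This proves the claim.

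A leader in $\kw{ask}_i$ has not itself answered since its last question. So the test causes no failure if there is at most one leader.

Suppose instead that all nodes have halted and that there are at least two leaders. Take a shortest path $v_0,\dots,v_k$ between distinct leaders. It is an induced path and has no leader in its interior. Whatever the current modes are, let $v_0,\dots,v_{k-1}$ broadcast $\kw q_0,\dots,\kw q_{k-1}$ in turn, with indices taken modulo $3$. The question of $v_i$ does not disturb $v_{i-1}$, since $i-1\not\equiv i+1$. So each $v_i$ with $i<k$ is now in $\kw{ask}_i$. Let $v_k,\dots,v_1$ broadcast $\kw a_k,\dots,\kw a_1$ in turn. Then $v_0$ fails, so the configuration was not safe.
\end{proof}

\subsection{Compilation for Bounded In-degree}
\label{sec:bdcomp}

We need a schedule under which no node can run too far ahead of a listener which it does not hear. The next lemma is a form of the classical theorem that strongly connected marked graphs have live and safe markings \cite{CHEP}; see also the coherent cyclic orders of \cite{BT}. We include a proof. Given a linear order on the nodes, a link is \emph{backward} if it goes from a later node to an earlier one, and \emph{forward} otherwise.

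\begin{lem}\label{lem:order}
For every topology and every node $\ell$ there is a linear order in which every node other than $\ell$ has an earlier in-neighbour, and every link lies on a cycle with exactly one backward link.
\end{lem}
\begin{proof}
Among the weightings $w:E\to\Nat$ which give every cycle positive weight, choose one which minimises the sum of the weights of all simple cycles. For a node $x$, let $f_x(v)$ be the least weight of a path from $x$ to $v$, and put
\[
w_x(u,v)=w(u,v)+f_x(u)-f_x(v).
\]
This weighting is non-negative and gives each cycle the same weight as $w$ does. Under $w_x$, every node is reached from $x$ by a path of weight $0$.

Consider a link $u\to v$. Under $w_v$ it closes a path of weight $0$, so its weight is at least $1$. If its weight were greater, we could lower it by one and contradict minimality. Thus every link lies on a cycle of weight $1$.

Now use $w_\ell$. All weights are $0$ or $1$. The links of weight $0$ form an acyclic graph, which we order topologically. Each link of weight $1$ closes a path of weight $0$, and is therefore backward. Both assertions follow.
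\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bdcomp}]
Add two distinct $\kw{skip}$ loops at every control point; this does not affect security. Nodes follow (R1)--(R3). A node $v$ may make its first broadcast at any time. It then stores the number $b_v$ of round-$1$ messages which it has already heard. If $b_v=0$ it is a \emph{leader}, and sets its bit for $L$. Writing $\delta_v$ for the in-degree of $v$, we add two rules.
\begin{enumerate}[label=(R\arabic*),start=4]
\item For $k\ge2$, node $v$ may make broadcast $k$ exactly when it has heard $\delta_v$ messages of round $k-1$ and at least $b_v$ messages of round $k$.
\item A leader names any edge leaving its control point whose guard, if it has one, is true of its own bits. Any other node repeats the edge named in the messages of the same round which it has heard, and does not check guards.
\end{enumerate}
A state is suspect if it is $\kw{fail}$ or if its control point is not an audit point. The output is the bit for $O$. Invariant $(\ast)$ follows from (R1) and (R4).

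\emph{Progress.} Suppose that all nodes have made their first broadcast and none has failed. Order the nodes by the times of these broadcasts. Then $b_v$ is the number of in-neighbours of $v$ which are earlier than $v$. Among the nodes with least $r_v$, the earliest satisfies (R4): all its in-neighbours have made $r_v$ broadcasts, and the earlier ones have made $r_v+1$. So, unless a failure occurs, we can continue to a level configuration, and then perform whole rounds in this order.

\emph{Safe configurations give secure states.} Let $C$ be reachable and safe. Every node has left the initial control point, and so has made its first broadcast. The earliest node is a leader. No continuation of $C$ fails, so we can reach a level configuration. If there were two leaders, they could name different $\kw{skip}$ loops in the next round. This would give a level configuration in which the nodes have not all named the same edges, which is impossible without failure. Hence there is exactly one leader $\ell$.

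Perform one more round in which $\ell$ names a $\kw{skip}$ loop. The nodes now hold a reachable state $s$ of the program with root $\ell$. Every execution from $s$ can be followed round by round, so $s$ is secure. Every edge executed in a run from $C$ leaves an audit point, and so does not assign to $O$. Thus $C$ is stable, and its outputs describe the value of $O$ in $s$.

\emph{Secure states give safe configurations.} Let $s$ be a reachable secure state for the root $\ell$. Perform the first round in the order given by Lemma~\ref{lem:order}. Then $\ell$ is the only leader. We show that no continuation fails.

For a link $u\to v$ put
\[
z(u,v)=\begin{cases} r_u-r_v & \text{if the link is forward,}\\ r_u-r_v+1 & \text{if it is backward.}\end{cases}
\]
The sum of $z$ around a cycle is the number of its backward links. So, by Lemma~\ref{lem:order}, as long as $z\ge0$ on all links we also have $z\le1$ on all links.

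The condition $z\ge0$ holds after the first round. Suppose that it holds just before a node $v$ makes broadcast $k$. By (R4), all in-neighbours of $v$ have made broadcast $k-1$. Those on backward links have $z\le1$, so they have not made broadcast $k$. The $b_v$ messages of round $k$ required by (R4) therefore come from the $b_v$ forward links into $v$. Hence $z=1$ on every link into $v$, and $z\ge0$ still holds after the step.

It follows that $r_u\le r_v+1$ on every link $u\to v$ at all times, so (R1) causes no failure. Neither does (R2), since every edge named in a round is a copy of the one named by $\ell$.

Now follow an execution leading to $s$ round by round, and finish with a round in which $\ell$ names a $\kw{skip}$ loop. Any run from the resulting configuration extends to a level configuration, and so follows an execution from $s$. As $s$ is secure, every node stays at audit points. The configuration is therefore safe, and its outputs describe the value of $O$ in $s$.
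\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have characterised the power of anonymous finite-state wireless protocols on three classes of topologies. With bounded in-degree they can use all the memory in the network. With two-way links they decide the same predicates as protocols with global broadcast. With neither restriction they cannot elect a leader, and on large networks the predicates which they decide depend only on which inputs occur.

Our results concern correctness with probability one; we make no claim about protocols which may err with small probability. The negative results also apply to protocols which must work under every fair scheduler, since a random scheduler is almost surely fair. The positive results do rely on random scheduling, and they give no useful time bounds. We leave open the exact power of protocols on arbitrary topologies when a leader is given; Corollary~\ref{cor:oneway} shows that it excludes majority and parity.

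We end with the work closest to ours, and with the sources of the techniques which we have used.

In \cite{CH} Cerone and Hennessy introduce the calculus and study its testing preorders. Their results compare a given network with a given specification, whereas ours concern the existence of a protocol for a whole class of topologies. In \cite{DSZ} Delzanno, Sangnier and Zavattaro study parameterised verification for finite-state local broadcast on undirected graphs.

In \cite{BEJ} Blondin, Esparza and Jaax prove that population protocols with global broadcast decide exactly $\NL$. We take from them the plan of guessing a computation and restarting on error, and the upper bound in Theorem~\ref{thm:sym}. In their model a restart and the election of a leader each take one broadcast. In ours they require Sections~\ref{sec:restart} and~\ref{sec:symcomp}.

In \cite{CGHE} Czerner, Guttenberg, Helfrich and Esparza classify finite automata on undirected graphs, and obtain $\NL$ and, for bounded degree, $\NSP$ for their strongest model. Their nodes read the current states of their neighbours, much as in the model of Emek and Wattenhofer \cite{EW}. They can therefore observe that no neighbour is in a given state, which is not a primitive of the broadcast model. Counting rounds modulo $3$ is a standard device in that literature. For population protocols on graphs of bounded degree, linear space is obtained in \cite{AACFJP}. Theorem~\ref{thm:bounded} needs neither two-way communication nor a bound on the out-degree.

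In \cite{Ang} Angluin uses coverings to prove impossibility results for anonymous networks. Boldi and Vigna \cite{BV} develop the fibrations which are appropriate for directed graphs, and Lemma~\ref{lem:lift} is the usual lifting lemma of that theory. For deterministic algorithms, broadcast on digraphs is known to compute only functions of the set of inputs; see Charron-Bost and Lambein-Monette \cite{CL}. Theorem~\ref{thm:main} shows that, with finite memory, randomisation adds only finitely many exceptions to this.

The subsequence argument behind Proposition~\ref{prop:cutoff} is of a kind familiar from population protocols \cite{AAER}. The accumulation and replay of old messages is familiar from impossibility results for bounded headers on unreliable channels \cite{FLMS}. In our setting the links are reliable and instantaneous, and the old messages are held by nodes whose behaviour the protocol designer chooses. Theorem~\ref{thm:replay} is what deals with that freedom.

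\begin{thebibliography}{99}

\bibitem{Ang} D.~Angluin. Local and global properties in networks of processors. In \emph{STOC}, 1980.

\bibitem{AACFJP} D.~Angluin, J.~Aspnes, M.~Chan, M.~J. Fischer, H.~Jiang and R.~Peralta. Stably computable properties of network graphs. In \emph{DCOSS}, 2005.

\bibitem{AAER} D.~Angluin, J.~Aspnes, D.~Eisenstat and E.~Ruppert. The computational power of population protocols. \emph{Distributed Computing} 20, 2007.

\bibitem{BT} S.~Bessy and S.~Thomass\'e. Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture. \emph{Combinatorica} 27, 2007.

\bibitem{BEJ} M.~Blondin, J.~Esparza and S.~Jaax. Expressive power of broadcast consensus protocols. In \emph{CONCUR}, 2019. arXiv:1902.01668.

\bibitem{BV} P.~Boldi and S.~Vigna. Fibrations of graphs. \emph{Discrete Mathematics} 243, 2002.

\bibitem{CH} A.~Cerone and M.~Hennessy. Modelling probabilistic wireless networks. \emph{Logical Methods in Computer Science} 9(3:26), 2013. arXiv:1309.4693.

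\bibitem{CL} B.~Charron-Bost and P.~Lambein-Monette. Know your audience. Brief announcement in \emph{PODC}, 2024.

\bibitem{CHEP} F.~Commoner, A.~W. Holt, S.~Even and A.~Pnueli. Marked directed graphs. \emph{Journal of Computer and System Sciences} 5, 1971.

\bibitem{CGHE} P.~Czerner, R.~Guttenberg, M.~Helfrich and J.~Esparza. Decision power of weak asynchronous models of distributed computing. In \emph{PODC}, 2021. arXiv:2102.11630.

\bibitem{DSZ} G.~Delzanno, A.~Sangnier and G.~Zavattaro. Parameterized verification of ad hoc networks. In \emph{CONCUR}, 2010.

\bibitem{EW} Y.~Emek and R.~Wattenhofer. Stone age distributed computing. In \emph{PODC}, 2013.

\bibitem{FLMS} A.~Fekete, N.~Lynch, Y.~Mansour and J.~Spinelli. The impossibility of implementing reliable communication in the face of crashes. \emph{Journal of the ACM} 40, 1993. For bounded headers, see the earlier paper by N.~Lynch, Y.~Mansour and A.~Fekete, The data link layer: two impossibility results, in \emph{PODC}, 1988.

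\bibitem{FMR} P.~C. Fischer, A.~R. Meyer and A.~L. Rosenberg. Counter machines and counter languages. \emph{Mathematical Systems Theory} 2, 1968.

\bibitem{Imm} N.~Immerman. Nondeterministic space is closed under complementation. \emph{SIAM Journal on Computing} 17, 1988.

\bibitem{Sze} R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic automata. \emph{Acta Informatica} 26, 1988.

\end{thebibliography}

\end{document}
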